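\documentclass{amsart}

\usepackage[hmargin=3.2cm,top=3cm,bottom=3cm,includehead]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\LLL}{\mathscr L}
\newcommand{\MMM}{\mathscr M}
\newcommand{\RRR}{\mathscr R}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tS}{\widetilde S}
\newcommand{\Nt}{|\hskip-0.04cm|\hskip-0.04cm|}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theo}{Theorem}[section]
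\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[A barrier for the KFP equation in a domain]{A short proof of the constructive Krein-Rutman theorem\\ for Kinetic Fokker-Planck equations in a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrapatoso, Gabriel, Medina and Mischler proved that the normalized solutions of a non-conservative Kinetic Fokker-Planck (KFP) equation with Maxwell boundary condition converge to the first eigenfunction at a constructive exponential rate. We give a short proof of their theorem. It rests on one explicit barrier function, which reduces the problem to a compact subset of the open phase space. Interior estimates then suffice, and ultracontractivity, the main step of the original proof, becomes a by-product. We also show that one pointwise bound in the original statement must be restricted to strongly confining weights.
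\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The KFP equation with Maxwell boundary condition}

This paper is about the long time behavior of the solutions $f=f(t,x,v)$ of the KFP equation
\begin{equation}\label{eq:KFP}
\left\{
\begin{aligned}
&\partial_t f=\LLL f:=-v\cdot\nabla_xf+\Delta_vf+b\cdot\nabla_vf+cf&&\text{in }(0,\infty)\times\OO,\\
&\gamma_-f=\RRR\gamma_+f&&\text{on }(0,\infty)\times\Sigma_-,
\end{aligned}
\right.
\end{equation}
where $b=b(x,v)\in\R^d$, $c=c(x,v)\in\R$, $\OO:=\Omega\times\R^d$ and $d\ge1$. The set $\Omega=\{\delta>0\}$ is bounded and connected, and $\delta\in W^{2,\infty}(\R^d)$ is the distance to $\partial\Omega$ at the points of $\Omega$ close to $\partial\Omega$. We write $n_x:=-\nabla\delta(x)$, $\Sigma:=\partial\Omega\times\R^d$, $\Sigma^x_\pm:=\{v;\ \pm n_x\cdot v>0\}$ and $\Sigma_\pm:=\{(x,v)\in\Sigma;\ v\in\Sigma^x_\pm\}$, and $\gamma_\pm f$ is the trace of $f$ on $\Sigma_\pm$. The Maxwell reflection operator is
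$$
\RRR g(x,v):=\iota_S(x)\,g(x,\VV_xv)+\iota_D(x)\,\MMM_x(v)\int_{\Sigma^x_+}g(x,w)\,n_x\cdot w\,dw,
$$
where $\VV_xv:=v-2(n_x\cdot v)n_x$ and the measurable coefficients $\iota_S,\iota_D\ge0$ satisfy $\iota_S+\iota_D\le1$. The wall Maxwellian $\MMM_x$ is the multiple of $\exp(-|v|^2/(2\Theta_x))$ such that $\int\MMM_x(v)(e\cdot v)^+dv=1$ for unit vectors $e$. The temperature satisfies $\Theta\in W^{1,\infty}(\Omega)$ and $0<\Theta_*\le\Theta_x\le\Theta^*$.

The dual problem, written forward in time, is
\begin{equation}\label{eq:dual}
\partial_tg=\LLL^*g:=v\cdot\nabla_xg+\Delta_vg-\Div_v(bg)+cg,\qquad\gamma_+g=\RRR^*\gamma_-g,
\end{equation}
with $\RRR^*g:=\iota_S\,g(x,\VV_xv)+\iota_D\int_{\Sigma_-^x}g\,\MMM_x\,|n_x\cdot w|\,dw$. Since mass need not be conserved, the long time behavior is governed by the eigenproblem
\begin{equation}\label{eq:EVP}
\LLL f_1=\lambda_1f_1,\quad\gamma_-f_1=\RRR\gamma_+f_1,\qquad
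\LLL^*\phi_1=\lambda_1\phi_1,\quad\gamma_+\phi_1=\RRR^*\gamma_-\phi_1,
\end{equation}
with $f_1,\phi_1\ge0$. For a constant wall temperature, it was solved by Fonte Sanchez, Gabriel and Mischler \cite{FGM}, with a non-constructive rate of convergence. A constructive rate was obtained in \cite{CM} for the conservative harmonic model, and in the general case by Carrapatoso, Gabriel, Medina and Mischler \cite{CGMM}. Our aim is to give a simpler proof of this last result.

\subsection{Confinement assumptions and weight functions}

We work under the hypotheses of \cite{CGMM}, in the following form. With $\lv:=(1+|v|^2)^{1/2}$, there are $\gamma>1$, $b_0,R_0>0$ and $k_0\ge0$ such that
\begin{gather}
|b|\lesssim\lv^{\gamma-1},\qquad|c|+|\Div_vb|\lesssim\lv^{\gamma-2}\qquad\text{on }\OO,\label{eq:H1}\\
b\cdot v\ge b_0|v|^\gamma,\qquad\max(c,\,c-\Div_vb)\le k_0\,\frac{b\cdot v}{|v|^2}\qquad\text{for }|v|\ge R_0.\label{eq:H2}
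\end{gather}
A weight is \emph{admissible} if either $\omega=\lv^k$ with $k>\max(k_0,d+1)$, in which case we set $s:=0$, or $\omega=\exp(\zeta\lv^s)$ with $\zeta>0$, $0<s\le\min(\gamma,2)$ and
$$
\zeta<b_0/2\ \text{ if }s=\gamma,\qquad\zeta<1/(2\Theta^*)\ \text{ if }s=2.
$$
In the notation of \cite{CGMM}, $k_0=\max(k_1^*,k_\infty^*)$, so that all the weights allowed there are included. An admissible weight is \emph{strongly confining} if
$$
\varsigma:=\gamma+s-2>0,
$$
and \emph{weakly confining} otherwise. As $\gamma>1$, the weights $e^{\zeta\lv}$, $\zeta>0$, are always strongly confining. We use $\omega_0:=e^{\lv}$ as a reference weight.

\subsection{The main results}

We write $\|f\|_{L^p_\omega}:=\|\omega f\|_{L^p(\OO)}$ and $\la f,g\ra:=\int_\OO fg$. Let $\omega$ be strongly confining. We prove in Section~\ref{sec:WP} that \eqref{eq:KFP} is well posed in $L^\infty_\omega$ and defines by density a positive semigroup $S_t$ on each $L^p_\omega$. In the same way, \eqref{eq:dual} defines the adjoint semigroup $S^*_t$ on $L^p_{1/\omega}$. As in \cite{CGMM}, the eigenproblem \eqref{eq:EVP} refers to the generators, so it means $S_tf_1=e^{\lambda_1t}f_1$ and $S_t^*\phi_1=e^{\lambda_1t}\phi_1$. A constant is \emph{constructive} if the proof allows one to compute it from $\Omega$, the constants in the assumptions and, where relevant, the weight.

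\begin{theo}[Long time asymptotic]\label{th:main}
There exist a solution $(\lambda_1,f_1,\phi_1)$ of \eqref{eq:EVP}, normalized by $\|\phi_1\|_{L^2_{1/\omega_0}}=\la f_1,\phi_1\ra=1$, and a constructive constant $\kappa>0$ with the following properties. For any strongly confining weight $\omega$, there is a constructive constant $C=C(\omega)$ such that, for any $p\in[1,\infty]$:

\smallskip
(i) The functions $f_1$ and $\phi_1$ are continuous, $\|f_1\|_{L^p_\omega}+\|\phi_1\|_{L^p_{1/\omega}}\le C$, and
\begin{equation}\label{eq:pointwise}
0<f_1\lesssim\omega^{-1},\qquad0<\phi_1\lesssim\omega\qquad\text{on }\OO.
\end{equation}
The bound on $f_1$ in \eqref{eq:pointwise} also holds for weakly confining weights.

\smallskip
(ii) Any nonnegative eigenfunction of $S$ in $L^p_\omega$ is a multiple of $f_1$, and any nonnegative eigenfunction of $S^*$ in $L^p_{1/\omega}$ is a multiple of $\phi_1$. In particular, the normalized triplet is unique.

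\smallskip
(iii) With $\lambda_2:=\lambda_1-\kappa$, for any $f_0\in L^p_\omega$ and $t\ge0$,
\begin{equation}\label{eq:main}
\|S_tf_0-\la f_0,\phi_1\ra f_1e^{\lambda_1t}\|_{L^p_\omega}\le Ce^{\lambda_2t}\|f_0-\la f_0,\phi_1\ra f_1\|_{L^p_\omega}.
\end{equation}
\end{theo}

This is \cite[Theorem~1.2]{CGMM}, in which one may take $m_1=1/\omega_0$, $\omega_1=\omega_0^2$ and any $r>2$. The wording differs in two places. In \cite{CGMM}, the bound $\phi_1\lesssim\omega$ is also asserted for weakly confining weights, and the dependence of $C$ on $\omega$ is not displayed. We show in Section~\ref{sec:examples} that the former assertion is false and that $C$ must depend on $\omega$.

The proof in \cite{CGMM} first establishes that $S_t$ maps $L^1_\omega$ into $L^\infty_\omega$. This takes weighted $L^2$ estimates at the boundary, a hypoelliptic regularity theorem and a Nash type argument, for both the primal and the dual problem. An abstract Krein-Rutman-Doblin-Harris theorem is then proved, and its hypotheses are checked through iterated Duhamel formulas. We use none of these steps. Instead, for every $M\ge1$, we write down a function $F$, comparable to $\omega^{-1}$ uniformly in $M$, such that
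\begin{equation}\label{eq:idea}
\gamma_-F\ge\RRR\gamma_+F,\qquad\LLL F\le(\lambda_*-M\one_{\OO\setminus K})F,
\end{equation}
where $\lambda_*$ is independent of $M$ and $K$ is a compact subset of the \emph{open} set $\OO$. The same formula serves for the dual problem. The boundary layer is thus treated exactly as the large velocities, by the maximum principle, and regularity is only needed on $K$.

Three published results are used without proof: the weak theory of the inflow problem with bounded coefficients (Theorem~\ref{th:trace}), the interior De Giorgi estimates (Theorem~\ref{th:GM}), and the classical Krein-Rutman theorem for compact operators. The last one only gives the existence of $f_1$ and $\phi_1$, and enters no constant.

Several ideas are borrowed. Twisting a weight by $n_x\cdot v$ in order to control diffusive reflection goes back to \cite{AM,Mis}. It is combined with duality and interpolation in \cite[Section~2]{CM}, as in our Proposition~\ref{prop:SG}. One term of our barrier is a variant of the multiplier $\delta^{1/2}\,n_x\cdot v$ of \cite{FGM,CM,CGMM}, itself inspired by \cite{LP}. That multiplier gives nothing at grazing velocities, which these papers handle by a Sobolev inequality. What seems to be new here is to take the twist \emph{concave} in $n_x\cdot v$, so that $\Delta_v$ produces the missing term pointwise. For absorbing boundaries, the use of Lyapunov functions with Harnack inequalities or compactness is familiar in the theory of quasi-stationary distributions, see \cite{CV,CLRRV,GNW}. Our contraction estimate uses a norm of the kind introduced by Hairer and Mattingly \cite{HM}, see also \cite{CaM,FGM}, and we change spaces by the factorization argument of \cite{GMM}.

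\smallskip
The barrier also gives a short proof of \cite[Theorem~1.3]{CGMM}, which is not used for Theorem~\ref{th:main}.

\begin{theo}[Ultracontractivity]\label{th:ultra}
For any strongly confining weight $\omega$, there are constructive constants $C,q>0$ such that $\|S_tf_0\|_{L^\infty_\omega}\le Ct^{-q}e^{Ct}\|f_0\|_{L^1_\omega}$ for all $t>0$.
\end{theo}

Much finer regularity up to the boundary is known under stronger assumptions on the data, see \cite{Zhu,KW}. It plays no role here.

\subsection{Organization of the paper}

The barrier is built in Section~\ref{sec:barrier} and is used in Section~\ref{sec:WP} to construct and estimate the semigroups. Section~\ref{sec:Harnack} contains the interior estimates. Theorem~\ref{th:main} is proved in Section~\ref{sec:KR}. Theorem~\ref{th:ultra} and the two examples are in Section~\ref{sec:compl}.

\section{A barrier function}\label{sec:barrier}

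\subsection{A common form for the primal and the dual problems}

Problem \eqref{eq:KFP}, and problem \eqref{eq:dual} after the change of variable $v\mapsto-v$, both read
\begin{equation}\label{eq:gen}
\partial_tf=\bL f:=-v\cdot\nabla_xf+\Delta_vf+\bb\cdot\nabla_vf+\bc f,\qquad\gamma_-f=\bR\gamma_+f,
\end{equation}
with
$$
\bR g:=\iota_S\,g(x,\VV_xv)+\iota_D\,\mu\int_{\Sigma_+^x}g\,\nu\,n_x\cdot w\,dw,
\qquad\int_{\Sigma^x_\pm}\mu\nu\,|n_x\cdot w|\,dw=1.
$$
To a strongly confining weight $\omega$ we attach a \emph{profile} $\rho$. The data are
$$
(\bb,\bc,\mu,\nu,\rho):=
\begin{cases}
\bigl(b,\ c,\ \MMM_x,\ 1,\ \omega^{-1}\bigr)&\text{for \eqref{eq:KFP}},\\
\bigl(b(x,-v),\ (c-\Div_vb)(x,-v),\ 1,\ \MMM_x,\ \omega\bigr)&\text{for \eqref{eq:dual}}.
\end{cases}
$$
In both cases there is $b_\sharp>0$ such that
\begin{equation}\label{eq:rho}
\bL\rho\le(C-2b_\sharp\lv^\varsigma)\rho.
\end{equation}
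Indeed, with $W:=\log\omega$, both $\omega\LLL\omega^{-1}$ and $\omega^{-1}\LLL^*\omega$ are at most
$$
|\nabla W|^2+|\Delta W|-b\cdot\nabla W+\max(c,\,c-\Div_vb).
$$
As $|v|\to\infty$, by \eqref{eq:H1}--\eqref{eq:H2}, this is at most $-(b'+o(1))|v|^\varsigma$. Here $b'>0$ equals $(k-k_0)b_0$ if $s=0$, $s\zeta b_0$ if $0<s<\gamma$, and $s\zeta(b_0-s\zeta)$ if $s=\gamma$. Next, $\omega\gtrsim\lv^k$ for some $k>d+1$, and $\omega\MMM_x$ decays faster than any power of $|v|$, uniformly in $x$. Hence
\begin{equation}\label{eq:mu}
\mu\lesssim\rho,\qquad|\bL\mu|\lesssim\lv^{\varsigma-1}\rho,\qquad\sup_x\int_{\R^d}\rho\,\nu\,|v|\,dv<\infty.
\end{equation}
Finally, of two profiles for the same problem, one is bounded by a multiple of the other. Since the conditions on $k$ and $\zeta$ are open, for each profile $\rho$ there is a profile $\rho'$ with $\rho=o(\rho')$ as $|v|\to\infty$.

\subsection{Construction of the barrier}

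For $\eps\in(0,1]$, we define the compact set
$$
\OO_\eps:=\{(x,v);\ \delta(x)\ge\eps,\ |v|\le1/\eps\}\subset\OO.
$$

\begin{prop}\label{prop:barrier}
For any profile $\rho$, there are constructive constants $C_0,\lambda_*,N>0$ and $\eps_0\in(0,1]$ with the following property. For any $M\ge1$, there is a function $F$, locally Lipschitz on $\bar\OO$ and smooth in $v$, such that
$$
\tfrac12\rho\le F\le C_0\rho,\qquad\gamma_-F\ge\bR\gamma_+F,\qquad
\bL F\le(\lambda_*-M\one_{\OO\setminus\OO_\eps})F,\qquad\eps:=\eps_0M^{-N}.
$$
\end{prop}

\begin{proof}
Fix $\delta_0\in(0,1]$ such that $|\nabla\delta|=1$ on $\{0<\delta<\delta_0\}$. For $0<\eta^3\le\delta_0$, we set
$$
u:=v\cdot\nabla\delta(x),\qquad j(u):=u+\eta-\sqrt{\eta^2+u^2},\qquad\xi:=\min(\delta/\eta^3,1),\qquad\theta:=\rho\lv^{-3},
$$
and
\begin{equation}\label{eq:F}
F:=\rho+\Lambda\mu+a\,\theta J,\qquad J:=j(u)+\xi u.
\end{equation}
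The constants $a,\Lambda>0$ are chosen below. No constant in Steps 1 to 3 depends on $\eta$. Note that $j$ is concave, $j(0)=0$, $0\le j'\le2$ and $j(u)\le u$.

\step{Step 1. The boundary inequality.} Thanks to \eqref{eq:mu}, we can fix $a$ such that
$$
\int_{\Sigma_+^x}\rho\,\nu\,n_x\cdot w\,dw\le a\int_{\Sigma_+^x}\theta\,\nu\,(n_x\cdot w)^2\,dw,\qquad\forall\,x\in\partial\Omega.
$$
On $\Sigma$ we have $J=j(u)\le u=-n_x\cdot v$, and thus $\int_{\Sigma^x_+}F\nu\,n_x\cdot w\,dw\le\Lambda$. For $v\in\Sigma^x_-$ we have $j(-u)\le0\le j(u)$. Since $\rho$, $\mu$ and $\theta$ are radial, this gives $F(x,\VV_xv)\le F(x,v)$ and $\Lambda\mu\le F(x,v)$. Hence $\bR\gamma_+F\le(\iota_S+\iota_D)\gamma_-F\le\gamma_-F$, whatever $\Lambda>0$ is.

\step{Step 2. The size of $F$.} As $|J|\le3|u|$, we have $a\theta|J|\le C\lv^{-2}\rho$, which is at most $\rho/2$ outside a fixed ball of velocities. We fix $\Lambda$ such that $\Lambda\mu\ge C\rho$ in that ball. Then $\rho/2\le F\le C_0\rho$, by \eqref{eq:mu}.

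\step{Step 3. The interior inequality.} We have $\nabla_vJ=(j'+\xi)\nabla\delta$, which is bounded, and
$$
(\Delta_v-v\cdot\nabla_x)J=j''(u)|\nabla\delta|^2-\frac{u^2}{\eta^3}\one_{\delta<\eta^3}-(j'+\xi)\,D^2\delta(v,v).
$$
The first two terms are nonpositive. Where $\delta<\eta^3$, with $y:=u^2/\eta^2$, their sum is
$$
-\frac1\eta\Bigl[(1+y)^{-3/2}+y\Bigr]\le-\frac1\eta\max\Bigl(1-\frac y2,\,y\Bigr)\le-\frac1{2\eta}.
$$
We now write
\begin{equation}\label{eq:LthetaJ}
\bL(\theta J)=J\,\bL\theta+(2\nabla\theta+\theta\bb)\cdot\nabla_vJ+\theta\,(\Delta_v-v\cdot\nabla_x)J.
\end{equation}
We have $|\nabla\theta|\lesssim\lv^{s-1}\theta$, $|\Delta\theta|\lesssim\lv^{2s-2}\theta$ and $0\le s\le\gamma$. By \eqref{eq:H1}, the first two terms in \eqref{eq:LthetaJ} are thus $O(\lv^{\varsigma+1}\theta)$, while $D^2\delta$ contributes $O(\lv^2\theta)$. These errors and $\Lambda\bL\mu$ are all $O(\lv^{\varsigma-1}\rho)$. Adding \eqref{eq:rho}, we obtain
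\begin{equation}\label{eq:LF}
\bL F\le\Bigl(C'-b_\sharp\lv^\varsigma-\frac a{2\eta\lv^3}\one_{\delta<\eta^3}\Bigr)\rho.
\end{equation}

\step{Step 4. Choice of $\eta$.} Take $R:=R_1M^{1/\varsigma}$, $\eta:=R^{-3-\varsigma}$ and $\eps:=\eta^3$, where $R_1\ge1/\delta_0$ is such that $\min(b_\sharp,a/2)R_1^\varsigma\ge C_0$. Outside $\OO_\eps$, either $\lv>R$, or $\lv\le R$ and $\delta<\eta^3$. In both cases, one of the two negative terms in the bracket of \eqref{eq:LF} is at most $-C_0M$. The result follows with $\lambda_*:=2C'$ and $N:=3+9/\varsigma$.
\end{proof}

\section{Well-posedness and weighted $L^p$ estimates}\label{sec:WP}

\subsection{Trace results}

We fix $T>0$ and set $\TT:=\partial_t+v\cdot\nabla_x$, $\UU_t:=(0,t)\times\OO$ and $\Gamma_t:=(0,t)\times\Sigma$. The index ``loc'' means ``on bounded sets of velocities, up to the boundary in $(t,x)$''. We denote by $L^\infty_c$ the bounded functions that vanish for large $|v|$. We set $\chi_n(v):=\chi(|v|-n)$, where $\chi$ is smooth and nonincreasing, $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$.

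Let $\WW$ be the space of functions $f\in L^\infty_\loc\cap C([0,T];L^2_\loc)$ such that $\nabla_vf\in L^2_\loc$ and $\TT f=H_0+\Div_vH_1$ with $H_i\in L^2_\loc$, and which have a trace $\gamma f\in L^\infty_\loc(\Gamma_T)$. The last condition means that the Green formula
\begin{equation}\label{eq:Green}
\Bigl[\int_\OO\beta(f)\varphi\Bigr]_0^t+\int_{\Gamma_t}\beta(\gamma f)\,\varphi\,n_x\cdot v=\int_{\UU_t}\beta(f)\,\TT\varphi+\la\TT f,\beta'(f)\varphi\ra_{\UU_t}
\end{equation}
holds with $\beta(y)=y$, for all $t\le T$ and all Lipschitz functions $\varphi$ vanishing for large $|v|$. The space $\WW$ contains the locally Lipschitz functions and is invariant under $(t,v)\mapsto(T-t,-v)$.

\begin{theo}[Zhu \cite{Zhu}]\label{th:trace}
(1) If $f\in\WW$, then \eqref{eq:Green} holds for any $\beta\in C^2(\R)$.

(2) Assume that $\bb$ and $\bc$ are bounded. For any initial datum $f_0\in L^\infty_c$ and any inflow datum $\mathfrak f\in L^\infty_c$, there is a bounded $f\in\WW$ with $\partial_tf=\bL f$, $f(0)=f_0$ and $\gamma_-f=\mathfrak f$.
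\end{theo}

Part (1) is the renormalization formula of \cite[Section~2.1]{Zhu} applied to $\chi_nf$, which follows the method of \cite{Mis}. Part (2) is the existence statement for the inflow problem in \cite[Theorem~1.1]{Zhu}. We record three consequences of (1).

\smallskip
$\bullet$ If $f\le0$ for $v$ in an open set, then $\gamma f\le0$ there. To see this, take $\beta(y)=(y^+)^3$.

\smallskip
$\bullet$ Polarizing the case $\beta(y)=y^2$, we get, for $f,g\in\WW$ and $\psi\in C^1_c(\R^d_v)$,
\begin{equation}\label{eq:product}
\Bigl[\int_\OO fg\psi\Bigr]_0^t+\int_{\Gamma_t}\gamma f\,\gamma g\,\psi\,n_x\cdot v=\la\TT f,g\psi\ra_{\UU_t}+\la\TT g,f\psi\ra_{\UU_t}.
\end{equation}

$\bullet$ If $\partial_tf=\bL f$ near the support of $\psi$, the choice $\beta(y)=y^2$, $\varphi=\psi^2$ gives
\begin{multline}\label{eq:energy}
\sup_{t\le T}\int_\OO f^2\psi^2+\int_{\UU_T}|\nabla_vf|^2\psi^2\\
\lesssim\int_\OO f(0)^2\psi^2+\int_{\Gamma_T}(\gamma f)^2\psi^2|v|+\int_{\UU_T}f^2\bigl(|\nabla\psi|^2+(|\bb|^2+|\bc|)\psi^2\bigr).
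\end{multline}
Applied to differences, \eqref{eq:energy} yields the following \emph{stability} property. Let $f^n\in\WW$ satisfy $|f^n|\le C\rho$ and solve $\partial_tf=\bL f$ on each ball of velocities for $n$ large. If $f^n$, $\gamma f^n$ and $f^n(0)$ converge a.e., then $f:=\lim f^n$ belongs to $\WW$, solves the same equation and has trace $\lim\gamma f^n$. Moreover $\bR\gamma_+f^n\to\bR\gamma_+f$, by dominated convergence.

\subsection{Maximum principle and existence}

The next lemma only uses the local boundedness of $\bb$, $\bc$ and $\Div_v\bb$.

\begin{lem}\label{lem:MP}
Let $h\in\WW$ and $R>0$ be such that $h(0)\le0$, $h\le0$ for $|v|>R$, and $\gamma_-h\le\bR[(\gamma_+h)^+]$. If $\partial_th-\bL h$ is a nonpositive $L^2$ function on $\{|v|<R+1\}$, then $h\le0$.
\end{lem}

\begin{proof}
In \eqref{eq:Green}, take $\varphi=\nu\chi_R$ and $\beta$ convex and vanishing on $\R_-$. We drop the nonpositive terms, integrate by parts in $v$, and let $\beta(y)$ and $y\beta'(y)$ tend to $y^+$. This gives
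$$
\int_\OO h^+(t)\,\nu+\int_{\Gamma_t}(\gamma h)^+\nu\,n_x\cdot v
\le\int_{\UU_t}h^+\bigl(v\cdot\nabla_x\nu+\Delta_v\nu-\Div_v(\bb\nu)+\bc\nu\bigr)\le C_R\int_{\UU_t}h^+\nu.
$$
The boundary term is nonnegative, because $(\gamma_-h)^+\le\bR[(\gamma_+h)^+]$ and
$$
\int_{\Sigma_-^x}(\bR g)\,\nu\,|n_x\cdot v|\,dv=(\iota_S+\iota_D)\int_{\Sigma_+^x}g\,\nu\,n_x\cdot v\,dv.
$$
Gr\"onwall's lemma gives $h^+=0$.
\end{proof}

By a \emph{solution} of \eqref{eq:gen} we mean a function which, for every $T$, lies in $\WW$, satisfies \eqref{eq:gen} and is bounded by a multiple of some profile.

\begin{prop}\label{prop:WP}
If $|f_0|\lesssim\rho$ for some profile $\rho$, then \eqref{eq:gen} has a unique solution with $f(0)=f_0$. Moreover, let $F$ be a nonnegative multiple of a function given by Proposition~\ref{prop:barrier}, for any profile. If $f_0\le F$ and $\bL F\le\lambda F$, then $f\le e^{\lambda t}F$. The same holds with $\bc$ replaced by $\bc-A$, for any $0\le A\in L^\infty_c$.
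\end{prop}

\begin{proof}
Replacing $\bc$ by $\bc-A$ preserves the inequalities of Proposition~\ref{prop:barrier}, so the proof is the same in that case.

\step{Step 1. Comparison and uniqueness.} Given a solution $f$, choose a barrier $F'$ such that $f=o(F')$ as $|v|\to\infty$, and $\lambda'$ such that $\bL F'\le\lambda'F'$. Lemma~\ref{lem:MP} applies to $h=f-e^{\lambda t}F-\sigma e^{\lambda't}F'$ for any $\sigma>0$, whence $f\le e^{\lambda t}F$. The case $F=0$ gives uniqueness and the preservation of positivity.

\step{Step 2. Existence for truncated coefficients.} Let $0\le f_0\in L^\infty_c$, and let $\bL_n$ be the operator with coefficients $\chi_n\bb$ and $\chi_n\bc$. Take two barriers $F$ and $F'$, attached to weights of the form $e^{\zeta\lv}$, with $F=o(F')$. Multiplying $F$ by a constant, we may assume that $f_0\le F$. For these weights $s=1$, so that \eqref{eq:F} and \eqref{eq:LthetaJ}, with $\bb$ and $\bc$ replaced by $0$, show that $(\Delta_v-v\cdot\nabla_x)F\le CF$, and likewise for $F'$. Since $\bL_n=\chi_n\bL+(1-\chi_n)(\Delta_v-v\cdot\nabla_x)$, there is $\lambda$ independent of $n$ such that $\bL_nF\le\lambda F$ and $\bL_nF'\le\lambda F'$.

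Starting from $f^{n,0}:=0$, we use Theorem~\ref{th:trace}-(2) to define bounded functions by
$$
\partial_tf^{n,l+1}=\bL_nf^{n,l+1},\qquad f^{n,l+1}(0)=f_0,\qquad\gamma_-f^{n,l+1}=\chi_l\,\bR\gamma_+f^{n,l}.
$$
Then $f^{n,l}\le f^{n,l+1}\le e^{\lambda t}F$, by induction on $l$. Indeed, $f^{n,l}-f^{n,l+1}$ and $f^{n,l+1}-e^{\lambda t}F$ are subsolutions, bounded from above, with nonpositive initial and inflow data. Lemma~\ref{lem:MP} applies to them after subtracting $\sigma e^{C_nt}\lv$, where $\sigma>0$ is arbitrary and $\bL_n\lv\le C_n\lv$. By stability, $f^n:=\lim_lf^{n,l}$ solves \eqref{eq:gen} with $\bL_n$ in place of $\bL$, and $0\le f^n\le e^{\lambda t}F$.

\step{Step 3. Passage to the limit.} For $m>n$, Lemma~\ref{lem:MP} with $R=n-1$ gives
$$
|f^m-f^n|\le\sigma_ne^{\lambda t}F',\qquad\sigma_n:=\sup_{|v|\ge n-1}F/F'\to0.
$$
By stability, $f^n$ converges to a solution of \eqref{eq:gen}. If only $0\le f_0\lesssim\rho$, the solutions with data $\chi_n\min(f_0,n)$ increase and are bounded by $C_T\rho$, by Step~1. Their limit is a solution. The general case follows by linearity.
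\end{proof}

\subsection{The semigroups}

We denote by $S_t$ and $S^*_t$ the solution operators of \eqref{eq:KFP} and \eqref{eq:dual}. When $c$ is replaced by $c-A$, we write $S^A_t$ and $S^{A*}_t$.

\begin{prop}\label{prop:SG}
For any strongly confining weight $\omega$, there are constructive constants $C,\lambda_*,\eps_0,N>0$ with the following property. Let $p\in[1,\infty]$, $M\ge1$, $K:=\OO_\eps$ with $\eps\le\eps_0M^{-N}$, and $A:=M\one_K$. Then $S$ and $S^A$ extend to positive semigroups on $L^p_\omega$, strongly continuous if $p<\infty$, with
\begin{equation}\label{eq:growth}
\|S_t\|_{L^p_\omega\to L^p_\omega}\le Ce^{\lambda_*t},\qquad\|S^A_t\|_{L^p_\omega\to L^p_\omega}\le Ce^{(\lambda_*-M)t}.
\end{equation}
The semigroups $S^*$ and $S^{A*}$ are their adjoints for $\la\cdot,\cdot\ra$ and obey the same bounds on $L^p_{1/\omega}$. Finally, in the weak sense,
\begin{equation}\label{eq:Duhamel}
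S_t=S^A_t+\int_0^tS^A_{t-\tau}AS_\tau\,d\tau=S^A_t+\int_0^tS_{t-\tau}AS^A_\tau\,d\tau.
\end{equation}
\end{prop}

\begin{proof}
The primal and the dual barriers satisfy $\bL F\le\lambda_*F$ and $(\bL-A)F\le(\lambda_*-M)F$. Proposition~\ref{prop:WP} thus gives the four bounds for $p=\infty$.

Let $f_0,g_0\in L^\infty_c$ and $A_1,A_2\in\{0,A\}$. We apply \eqref{eq:product} to $f(\tau):=S^{A_1}_\tau f_0$ and $g(\tau):=S^{A_2*}_{t-\tau}g_0$, and find
$$
\Bigl[\int_\OO fg\chi_n\Bigr]_0^t+\int_{\Gamma_t}\gamma f\,\gamma g\,\chi_n\,n_x\cdot v
=\int_{\UU_t}(A_2-A_1)fg\chi_n+\int_{\UU_t}(f\nabla_vg-g\nabla_vf-bfg)\cdot\nabla\chi_n.
$$
We know that $|f|\lesssim e^{-2\lv}$ and $|g|\lesssim e^{\lv}$. By \eqref{eq:energy}, the $L^2$ norms of $\nabla_vf$ and $\nabla_vg$ on the support of $\nabla\chi_n$ are at most $e^{-2n}$ and $e^n$, up to polynomial factors. So the last integral tends to $0$ as $n\to\infty$. The boundary term tends to $\int_{\Gamma_t}\gamma f\,\gamma g\,n_x\cdot v$, which vanishes because $\RRR$ and $\RRR^*$ are adjoint for the measure $|n_x\cdot v|\,dv$. Therefore
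\begin{equation}\label{eq:duality}
\la S^{A_1}_tf_0,g_0\ra-\la f_0,S^{A_2*}_tg_0\ra=\int_0^t\la(A_2-A_1)S^{A_1}_\tau f_0,S^{A_2*}_{t-\tau}g_0\ra\,d\tau.
\end{equation}

For $A_1=A_2$, this is the duality relation. It turns the bounds for $p=\infty$ into the bounds for $p=1$, and the other exponents follow by interpolation. For $p<\infty$, the semigroups extend from $L^\infty_c$ by density. Strong continuity need only be checked for $f_0\in L^\infty_c$. It then follows from the continuity in $L^2_\loc$ and the $L^\infty_{\omega'}$ bound, for a larger weight $\omega'$ such that $\omega/\omega'\in L^p$.

For $A_1\ne A_2$, \eqref{eq:duality} gives the two formulas in \eqref{eq:Duhamel}. In every space, the image of $f_0\ge0$ is the increasing limit of the images of $\chi_n\min(f_0,n)$. Hence the various extensions agree, and the identities extend by monotone convergence.
\end{proof}

This is the semigroup studied in \cite{CGMM}. Indeed, for $f_0\in L^\infty_c$, \eqref{eq:energy} and \eqref{eq:growth} place our solution in the $L^2$ uniqueness class of that paper, whose $L^p$ solutions are obtained from the $L^2$ ones by density and duality.

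\section{The interior Harnack inequality}\label{sec:Harnack}

For $z_0=(t_0,x_0,v_0)$ and $r>0$, we set
$$
Q_r(z_0):=\{-r^2<t-t_0\le0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\},\qquad Q_r:=Q_r(0).
$$
We use the De Giorgi theory of \cite{GIMV}, in the constructive form given in \cite[Theorems~5 and~7, Proposition~12]{GM}.

\begin{theo}[Guerand and Mouhot \cite{GM}]\label{th:GM}
There are constructive constants $r_1,\tau_1,\alpha\in(0,1)$ and $C_H$, depending only on the dimension, with the following property. If $0\le f\in L^\infty_tL^2_{x,v}\cap L^2_{t,x}H^1_v$ solves $\TT f=\Delta_vf+B\cdot\nabla_vf$ in $Q_1$, with $B$ measurable and $|B|\le3$, then
$$
\|f\|_{C^\alpha(Q_{1/4})}\le C_H\|f\|_{L^1(Q_1)},\qquad\sup_{Q_{r_1}(-\tau_1,0,0)}f\le C_H\inf_{Q_{r_1}}f.
$$
\end{theo}

The same conclusions hold for $\partial_tf=\bL f$ if $|\bb|,|\bc|\le1$, by the classical device of adding a variable. Indeed, $e^{v_{d+1}}f(t,x,v)$ solves the above equation in dimension $d+1$, with $B=(\bb,\bc-1)$.

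Let us call $Q_r(z_0)$ \emph{small} if its closure lies in $(0,\infty)\times\OO$ and if $r|\bb|\le1$ and $r^2|\bc|\le1$ on it. The map $(t,x,v)\mapsto(t_0+r^2t,\,x_0+r^3x+r^2tv_0,\,v_0+rv)$ reduces a small cylinder to the previous case. In particular, a nonnegative solution satisfies
\begin{gather}
f(z_0)\le Cr^{-4d-2}\|f\|_{L^1(Q_r(z_0))},\label{eq:local1}\\
f\le C_Hf(z_0)\quad\text{on }Q_{r_1r}(t_0-\tau_1r^2,\,x_0-\tau_1r^2v_0,\,v_0).\label{eq:local2}
\end{gather}
We pass to compact sets by a Harnack chain, as in \cite{AEP,LRR}.

\begin{prop}\label{prop:Harnack}
Let $\omega$ be strongly confining, $p\in[1,\infty]$, $K\subset\OO$ compact and $T\ge1$.

(1) The map $f_0\mapsto(S_tf_0)_t$ is bounded from $L^p_\omega$ into $C^\alpha([1/T,T]\times K)$.

(2) There is a constructive constant $H=H(K,T)$ such that, for $0\le f_0\in L^p_\omega$,
\begin{equation}\label{eq:Harnack}
\sup_KS_tf_0\le H\inf_KS_{t'}f_0\qquad\text{if }\ t\ge1/T\ \text{ and }\ 1/T\le t'-t\le T.
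\end{equation}
The same statements hold for $S^*$ on $L^p_{1/\omega}$.
\end{prop}

\begin{proof}
We may assume that $f_0\ge0$ and, when $p<\infty$, that $f_0\in L^\infty_c$. Indeed, (1) then extends by density, and the resulting locally uniform convergence extends (2). Part (1) follows from the H\"older estimate on finitely many small cylinders and from \eqref{eq:growth}.

For (2), let $(x,v),(x',v')\in K$. There is a $C^2$ curve $X:[t,t']\to\Omega$ such that $(X,\dot X)$ goes from $(x,v)$ to $(x',v')$ and
$$
|\dot X|+|\ddot X|+1/\delta(X)\le C(K,T).
$$
To build it, cover the projection of $K$ by a connected finite union of balls with closures in $\Omega$. Follow a broken line from $x$ to $x'$ through centers of these balls, stopping smoothly at each vertex. Then add $(\tau-t)v$ near $\tau=t$ and $(\tau-t')v'$ near $\tau=t'$, each multiplied by a sufficiently narrow cut-off.

Divide $[t,t']$ into $n$ equal steps $[t_i,t_{i+1}]$, write their length as $\tau_1r^2$, and set $z_i:=(t_i,X(t_i),\dot X(t_i))$. For $n$ large, depending only on $K$ and $T$, the cylinders $Q_r(z_{i+1})$ are small and
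$$
|X(t_i)-X(t_{i+1})+\tau_1r^2\dot X(t_{i+1})|\le Cr^4<(r_1r)^3,\qquad|\dot X(t_i)-\dot X(t_{i+1})|\le Cr^2<r_1r.
$$
So \eqref{eq:local2} gives $f(z_i)\le C_Hf(z_{i+1})$, and \eqref{eq:Harnack} holds with $H:=C_H^n$. Only the form \eqref{eq:gen} was used, so the argument also applies to $S^*$.
\end{proof}

\section{Constructive asymptotic estimate: proof of Theorem~\ref{th:main}}\label{sec:KR}

We fix a closed ball $K_0\subset\OO$ with center $z_*$, and we set $H_0:=H(K_0,1)$.

\subsection{The first eigenelements}

\step{Step 1. Existence.} We work in $L^2_{\omega_0}$. For any $M\ge1$, \eqref{eq:Duhamel} gives
$$
S_2=S^A_1S_1+\int_0^1S^A_{1-\tau}AS_{1+\tau}\,d\tau.
$$
The first term has norm at most $Ce^{-M}$, with $C$ independent of $M$. The second one is compact, by Proposition~\ref{prop:Harnack}-(1) and the Arzel\`a-Ascoli theorem. Letting $M\to\infty$, we see that $S_2$ is compact.

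By strong continuity, $S_t\one_{K_0}$ does not vanish identically on $K_0$ for small $t>0$. By \eqref{eq:Harnack}, we then have
$$
\inf_{K_0}S_{n+1}\one_{K_0}\ge H_0^{-n}\inf_{K_0}S_1\one_{K_0}>0,\qquad\forall\,n\ge0.
$$
The spectral radius of $S_2$ can therefore be written as $e^{2\lambda_1}$, with the constructive bounds
\begin{equation}\label{eq:lambda1}
-\log H_0\le\lambda_1\le\lambda_*(\omega_0).
\end{equation}
From now on, a tilde denotes multiplication by $e^{-\lambda_1t}$, as in $\tS_t:=e^{-\lambda_1t}S_t$.

The Krein-Rutman theorem \cite{KR} states that the spectral radius of a compact positive operator on a Banach lattice, if it is not zero, is an eigenvalue with a nonnegative eigenvector. So there is $f\ge0$, $f\ne0$, with $\tS_2f=f$. Then $f_1:=\int_0^2\tS_tf\,dt$ is nonnegative, nonzero and fixed by every $\tS_t$. The same argument for the adjoint gives $\phi_1\in L^2_{1/\omega_0}$, nonnegative, nonzero and fixed by every $\tS^*_t$.

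By Proposition~\ref{prop:Harnack}, $f_1$ and $\phi_1$ are continuous and positive. We normalize them for the moment by $f_1(z_*)=\phi_1(z_*)=1$. Then \eqref{eq:Harnack} and \eqref{eq:lambda1} give, on any compact set $K\subset\OO$, the constructive bounds
\begin{equation}\label{eq:onK}
C_K^{-1}\le f_1\le C_K,\qquad C_K^{-1}\le\phi_1\le C_K.
\end{equation}

\step{Step 2. Weighted bounds.} Let $\omega$ be strongly confining. By Proposition~\ref{prop:SG} and \eqref{eq:lambda1}, we can fix $A=M\one_K$, with $K\supset K_0$, such that
\begin{equation}\label{eq:decayA}
\|\tS^A_t\|_{L^p_\omega\to L^p_\omega}+\|\tS^{A*}_t\|_{L^p_{1/\omega}\to L^p_{1/\omega}}\le Ce^{-t},\qquad\forall\,p\in[1,\infty],
\end{equation}
and such that the same holds for $\omega_0$. We apply the first formula in \eqref{eq:Duhamel} to $f_1$ and the adjoint of the second one to $\phi_1$. Letting $t\to\infty$ in $L^2_{\omega_0}$ and in $L^2_{1/\omega_0}$, we get
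$$
f_1=\int_0^\infty\tS^A_\tau Af_1\,d\tau,\qquad\phi_1=\int_0^\infty\tS^{A*}_\tau A\phi_1\,d\tau.
$$
By \eqref{eq:onK} and \eqref{eq:decayA}, it follows that $\|f_1\|_{L^p_\omega}+\|\phi_1\|_{L^p_{1/\omega}}\le C$ for all $p$.

In particular, $\|\phi_1\|_{L^2_{1/\omega_0}}$ and $\la f_1,\phi_1\ra$ are constructively bounded from above, and also from below by \eqref{eq:onK}. We may thus adopt the normalization of Theorem~\ref{th:main} and keep all these estimates. A weakly confining weight has $s\le2-\gamma<1$, so that $f_1\lesssim\omega_0^{-1}\lesssim\omega^{-1}$ for such a weight too. This proves (i). Since $f_1\in L^\infty_\omega$ and $\phi_1\in L^\infty_{1/\omega}$, the functions $e^{\lambda_1t}f_1$ and $e^{\lambda_1t}\phi_1$ are solutions in the sense of Section~\ref{sec:WP}. So \eqref{eq:EVP} also holds in the sense of distributions and traces.

\subsection{The exponential convergence}

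We keep $\omega$, $A$ and $K$ as in Step~2, we fix $p\in[1,\infty]$, and we write
$$
\|g\|:=\|g\|_{L^p_\omega},\qquad[g]:=\la|g|,\phi_1\ra,\qquad g_t:=\tS_tg.
$$
All the constants below are constructive and independent of $p$. By (i), $[g]\le C\|g\|$. Since $\tS^*_t\phi_1=\phi_1$, the quantity $\la g_t,\phi_1\ra$ is constant. Moreover $[g_t]\le[g]$, with equality if $g\ge0$.

\step{Step 3. Two consequences of the Duhamel formula.} We use the first formula in \eqref{eq:Duhamel} and \eqref{eq:decayA}, and we bound the contribution of the times $\tau\le1$ by \eqref{eq:growth}. This gives
\begin{equation}\label{eq:basic}
\|g_t\|\le Ce^{-t}\|g\|+C\int_1^te^{-(t-\tau)}\sup_K|g_\tau|\,d\tau,
\end{equation}
where the integral is omitted if $t\le1$. By \eqref{eq:Harnack} and \eqref{eq:onK},
$$
\sup_K|\tS_1g|\le\sup_K\tS_1|g|\le C\inf_K\tS_2|g|\le C\,[\tS_2|g|]=C\,[g].
$$
Applying this to $g_{\tau-1}$ in \eqref{eq:basic}, we obtain the upper bound
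\begin{equation}\label{eq:upper}
\|g_t\|\le C_1e^{-t}\|g\|+C_1\int_1^te^{-(t-\tau)}[g_{\tau-1}]\,d\tau\le C_1e^{-t}\|g\|+C_1[g].
\end{equation}
If $g\ge0$ and $T\ge2$, we may instead use \eqref{eq:basic} at time $T-1$, and \eqref{eq:Harnack} between the times $\tau$ and $T$. Since $[g]=[g_{T-1}]\le C\|g_{T-1}\|$, this gives a lower bound on $g_T$:
\begin{equation}\label{eq:lower}
[g]\le C_2e^{-T}\|g\|+C_T\inf_Kg_T.
\end{equation}
The constants $C_1$ and $C_2$ do not depend on $T$. We fix $T\ge2$ such that $C_1(4C_2+1)e^{-T}\le1/2$.

\step{Step 4. Contraction.} Assume that $\la g,\phi_1\ra=0$, so that $[g^+]=[g^-]=[g]/2$. Let $h:=\min(\tS_Tg^+,\tS_Tg^-)\ge0$. We have $|g_T|=\tS_T|g|-2h$, and \eqref{eq:lower} applied to $g^\pm$ shows that
$$
2C_Th\ge[g]-2C_2e^{-T}\|g\|\quad\text{on }K.
$$
With $\vartheta:=\min(1,[\one_K]/C_T)$, we deduce
$$
[g_T]=[g]-2[h]\le(1-\vartheta)[g]+2\vartheta C_2e^{-T}\|g\|.
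$$
We add \eqref{eq:upper} multiplied by $\vartheta/(2C_1)$. For the norm $\Nt g\Nt:=[g]+\frac\vartheta{2C_1}\|g\|$, which is equivalent to $\|\cdot\|$, we find
$$
\Nt g_T\Nt\le\Bigl(1-\frac\vartheta2\Bigr)[g]+C_1(4C_2+1)e^{-T}\frac\vartheta{2C_1}\|g\|\le\Bigl(1-\frac\vartheta2\Bigr)\Nt g\Nt.
$$
Iterating, and using \eqref{eq:upper} for the intermediate times, we conclude that
\begin{equation}\label{eq:rate}
\|g_t\|\le Ce^{-\kappa_\omega t}\|g\|\quad\text{if }\la g,\phi_1\ra=0,\qquad\kappa_\omega:=\frac\vartheta{2T}\le\frac14.
\end{equation}

\step{Step 5. A rate independent of the weight.} Let $\kappa:=\kappa_{\omega_0}$ and $Pg:=g-\la g,\phi_1\ra f_1$. The projection $P$ is bounded in all our spaces and commutes with $\tS_t$. If $g=Pg$, the second formula in \eqref{eq:Duhamel} reads
$$
g_t=P\tS^A_tg+\int_0^t\tS_{t-\tau}PA\tS^A_\tau g\,d\tau.
$$
Multiplication by $A$ is bounded from $L^p_\omega$ into $L^1_{\omega_0}$, and $[\,\cdot\,]$ is controlled by the norms of both spaces. So \eqref{eq:decayA}, together with \eqref{eq:rate} in $L^1_{\omega_0}$, gives
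$$
[g_t]\le Ce^{-t}\|g\|+C\int_0^te^{-\kappa(t-\tau)}e^{-\tau}\|g\|\,d\tau\le Ce^{-\kappa t}\|g\|.
$$
Inserting this in the first inequality of \eqref{eq:upper}, we get $\|g_t\|\le Ce^{-\kappa t}\|g\|$. For $g=Pf_0$, this is \eqref{eq:main}.

\step{Step 6. Uniqueness.} Let $0\le f\in L^p_\omega$, $f\ne0$, satisfy $S_tf=e^{\lambda t}f$. Pairing with $\phi_1>0$ gives $\lambda=\lambda_1$, and \eqref{eq:main} then gives $f=\la f,\phi_1\ra f_1$. Let $0\le\phi\in L^p_{1/\omega}$, $\phi\ne0$, satisfy $S^*_t\phi=e^{\lambda t}\phi$. Pairing with $f_1>0$ gives $\lambda=\lambda_1$. For $g\in L^\infty_c$, \eqref{eq:main} in $L^{p'}_\omega$ then yields
$$
\la g,\phi\ra=\lim_{t\to\infty}\la g_t,\phi\ra=\la g,\phi_1\ra\la f_1,\phi\ra,
$$
that is, $\phi=\la f_1,\phi\ra\phi_1$. This proves (ii) and completes the proof of Theorem~\ref{th:main}.\qed

\section{Ultracontractivity and two examples}\label{sec:compl}

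\subsection{Proof of Theorem~\ref{th:ultra}}

By density and \eqref{eq:growth}, it is enough to consider $t\le1$ and $0\le f_0\in L^\infty_c$ with $\|f_0\|_{L^1_\omega}=1$. We set $f(t):=S_tf_0$ and $U(t):=\|f(t)\|_{L^\infty_\omega}$, which is bounded on $[0,1]$. Let $\ell\ge1$, $M:=\ell/t$ and $\eps:=\eps_0M^{-N}$. The Duhamel formula between $t/2$ and $t$ gives, by \eqref{eq:growth},
$$
U(t)\le Ce^{-\ell/2}U(t/2)+C\sup_{[t/2,t]\times\OO_\eps}\omega f,
$$
with $C$ independent of $t$ and $\ell$.

Let $z_0\in[t/2,t]\times\OO_\eps$ and $r:=c_0t\eps^\gamma$, where $c_0>0$ is a small constant independent of $t$ and $\ell$. We have $r^2<t/2$, and on $Q_r(z_0)$ we have $|v|\le2/\eps$ and $|x-x_0|\le2c_0\eps$. So this cylinder is small, by \eqref{eq:H1}. Moreover, $\omega$ varies on it by a bounded factor, because $|\nabla\log\omega|\lesssim\lv$. Hence \eqref{eq:local1} and the $L^1_\omega$ bound in \eqref{eq:growth} give
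$$
(\omega f)(z_0)\le Cr^{-4d}=C_\ell\,t^{-q},\qquad q:=4d(1+N\gamma).
$$
The finite quantity $U_*:=\sup_{0<t\le1}t^qU(t)$ thus satisfies $U_*\le C2^qe^{-\ell/2}U_*+C'_\ell$. We conclude by choosing $\ell$ such that $C2^qe^{-\ell/2}\le1/2$.\qed

\smallskip
By interpolation, $S_t$ maps each $L^p_\omega$ into $L^\infty_\omega$ for $t>0$. So for any $f_0\in L^p_\omega$, the function $S_tf_0$ solves \eqref{eq:KFP} for positive times in the sense of Section~\ref{sec:WP}, with bounded traces.

\subsection{About the formulation of Theorem~\ref{th:main}}\label{sec:examples}

In both examples we take $b=v$, $\iota_S=1$ and $\iota_D=0$, so that $\gamma=2$.

\smallskip
$\bullet$ \emph{The bound $\phi_1\lesssim\omega$ can fail for weakly confining weights.} For $\ell\ge2$, set
$$
\phi:=\lv^\ell,\qquad c:=d-\ell\lv^{-2}-\Delta\phi/\phi.
$$
The function $c$ is bounded, and $c\le d$ since $\phi$ is convex. Our assumptions thus hold with $k_0=d$, and those of \cite{CGMM} hold with $k^*_p=d(1-1/p)$. In both papers, $\lv^k$ is therefore admissible for all $k>3d/2+3$, whatever $\ell$ is. The function $\phi$ is radial, so it satisfies the dual boundary condition, and
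$$
\LLL^*\phi=\Delta\phi-v\cdot\nabla\phi+(c-d)\phi=-\ell\phi.
$$
By Proposition~\ref{prop:WP}, $S^*_t\phi=e^{-\ell t}\phi$. By Theorem~\ref{th:main}-(ii), $\phi_1$ is a multiple of $\lv^\ell$. So $\phi_1\lesssim\lv^k$ fails when $\ell>k$.

\smallskip
$\bullet$ \emph{The constant $C$ in \eqref{eq:main} must depend on $\omega$.} Take $c=d$, so that $\phi_1$ is constant. Let $f_0=f_0(v)\ne0$ be smooth, radial, supported in $\{|v|\le1\}$ and of zero integral. Then $S_tf_0$ solves the space homogeneous Fokker-Planck equation, so it is analytic in $v$ and nonzero for small $t>0$. If \eqref{eq:main} held with the same $C$ for all the weights $e^{\zeta\lv}$, letting $\zeta\to\infty$ would force $S_tf_0=0$ on $\{|v|>1\}$, which is impossible.

\end{document}
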